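\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Theorem}
\newtheorem*{thmZ}{Theorem Z}
\newtheorem*{thmS}{Theorem S}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\w}{\mathfrak w}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Words of Engel type are boundedly concise]{A short proof that words of Engel type are boundedly concise in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word and $q$ a prime power. Detomi, Morigi and Shumyatsky proved that, in residually finite groups, $[w,{}_ny]$ is boundedly concise and $[w^q,{}_ny]$ is concise. We give one short proof of both theorems. It also shows that $[w^q,{}_ny]$ is boundedly concise, which they left open. The key is an elementary lemma: a homomorphism $w(G)\to\Q$ that is bounded on the $w$-values is zero.
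\end{abstract}

\maketitle

\section{Introduction}

For a word $v$ and a group $G$, let $G_v$ be the set of values of $v$ in $G$ and let $v(G)=\langle G_v\rangle$. The word is \emph{concise} in a class of groups if, for $G$ in the class, $v(G)$ is finite whenever $G_v$ is. It is \emph{boundedly concise} if moreover $|v(G)|$ is bounded in terms of $v$ and $|G_v|$.

We write $[x,y]=x^{-1}x^y$ and $[x,{}_ny]=[x,y,\dots,y]$, left-normed, with $n$ entries $y$. A \emph{multilinear commutator word} is either a variable or $[\alpha,\beta]$, where $\alpha,\beta$ are multilinear commutator words in disjoint sets of variables. Throughout, $w=w(x_1,\dots,x_k)$ is such a word, $n$ and $q$ are positive integers, $y$ is a new variable, and
\[ v=[w^q,{}_ny]. \]

\subsection*{Known results}
Wilson \cite{W} proved that $w$ is concise in all groups. In residually finite groups the following is known.
\begin{itemize}
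\item For a prime power $q$, the word $w^q$ is concise \cite{AS1}, and boundedly so \cite{FS}.
\item Detomi, Morigi and Shumyatsky proved that $v$ is concise for $q=1$ \cite{DMS1}. They then proved that $v$ is boundedly concise for $q=1$ and concise for every prime power $q$ \cite[Theorems 1.1 and 1.2]{DMS2}.
\item Acciarri and Shumyatsky \cite{AS2} proved that $v$ is concise for all $q$, without a bound.
\end{itemize}

\begin{main}
If $q=1$ or $q$ is a prime power, then $[w^q,{}_ny]$ is boundedly concise in residually finite groups.
\end{main}

\subsection*{What is new}
The theorem contains both main theorems of \cite{DMS2}. The bound for $q>1$ answers a question raised there and, to my knowledge, is new.

The main contribution is the proof. The two proofs in \cite{DMS2} go through the soluble and virtually soluble cases, by inductions along specially constructed series of $w(G)$. They also use two nilpotency theorems for groups with Engel word values, and locally graded groups. The proof in \cite{AS2} constructs new varieties of groups. We need none of this. In an ultraproduct of counterexamples, $w(G)$ is nilpotent modulo a periodic normal subgroup. Lemma~\ref{hom} then shows that every $t\in G$ acts unipotently on it. So $[g,{}_nt^j]$ is a polynomial in $j$, and a polynomial with finitely many values is constant.

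\subsection*{Quoted results}
Like the earlier proofs, ours rests on Zelmanov's work. We quote two theorems of Burnside type. The second is needed only for $q>1$.

\begin{thmZ}[Zelmanov \cite{Z}; for this form see {\cite[\S2]{SS}}]
Let $L$ be a Lie ring with $d$ generators that satisfies the identity $\sum_{\sigma\in S_s}[x,y_{\sigma(1)},\dots,y_{\sigma(s)}]=0$. Suppose that $[x,{}_sy]=0$ whenever $x\in L$ and $y$ is a Lie product of one or more generators. Then $L$ is nilpotent of class bounded in terms of $d$ and $s$.
\end{thmZ}

\begin{thmS}[Shumyatsky \cite{S}]
If $q$ is a prime power and $G$ is a residually finite group satisfying the law $w^q=1$, then $w(G)$ is locally finite.
\end{thmS}

We also use three textbook facts.
\begin{itemize}
\item (Schur--Baer \cite[10.1.4, 14.5.1]{R}) If $H/Z_c(H)$ is finite, then so is $\gamma_{c+1}(H)$. Also $|H'|$ is bounded in terms of $|H:Z(H)|$.
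\item (Baer \cite[12.3.7]{R}) The right Engel elements of a finite group lie in its hypercentre.
\item (Mal'cev \cite[Chapters 9 and 10]{K}) A torsion-free nilpotent group $W$ can be identified with a spanning subset of a nilpotent Lie $\Q$-algebra $\w$, with multiplication given by the Baker--Campbell--Hausdorff formula. Automorphisms of $W$ extend to automorphisms of $\w$.
\end{itemize}

\section{Two lemmas on multilinear commutators}

In this section $G$ is any group and $W=w(G)$. If $w=[\alpha,\beta]$, we put $X=\alpha(G)$ and $Y=\beta(G)$. Then $G_w=\{[a,b]:a\in G_\alpha,\ b\in G_\beta\}$ and $W=[X,Y]$.

\begin{lemma}\label{hom}
A homomorphism $\phi\colon W\to\Q$ that is bounded on $G_w$ is zero.
\end{lemma}

\begin{proof}
We use induction on $w$. If $w$ is a variable, then $\phi(W)$ is a bounded subgroup of $\Q$, hence zero. Let $w=[\alpha,\beta]$.

Suppose first that $\phi$ is invariant under conjugation by $X$. For $b\in G_\beta$, the identity $[xx',b]=[x,b]^{x'}[x',b]$ shows that $x\mapsto\phi([x,b])$ is a homomorphism on $X$. It is bounded on $G_\alpha$, so it is zero by induction. Thus $\phi$ vanishes on $G_w$, and $\phi=0$. By symmetry, the lemma also holds for $Y$-invariant homomorphisms.

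In general, fix $b\in G_\beta$ and put
\[ \psi(x)=\phi([x,b])=\phi(x^b)-\phi(x)\qquad(x\in W). \]
This is a homomorphism that is bounded on $G_w$. For $a\in G_\alpha$ and $x\in W$ we have $a=a^x[x,a]$, so $[a,b]=[a^x,b]^{[x,a]}\,[[x,a],b]$. Hence
\[ \psi(x^a)-\psi(x)=\psi([x,a])=\phi([a,b])-\phi\bigl([a^x,b]^{[x,a]}\bigr). \]
As a function of $x\in W$, the left side is a homomorphism. The right side is bounded, since both arguments of $\phi$ are $w$-values. So both sides vanish. Thus $\psi$ is $X$-invariant, and therefore $\psi=0$. As $b$ was arbitrary, $\phi$ is $Y$-invariant, and therefore $\phi=0$.
\end{proof}

The second lemma is a variant of a familiar fact; compare \cite[Lemma 2.2]{AS1}.

\begin{lemma}\label{abelian}
Let $A$ be an abelian normal subgroup of $G$, and let $A_w$ be the subgroup generated by all $a\in A$ with $\langle a\rangle\subseteq G_w$. Then $[A,W]\le A_w$.
\end{lemma}

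\begin{proof}
Note that $A_w$ is normal in $G$. If $w$ is a variable, then $A_w=A$. Let $w=[\alpha,\beta]$. If $a\in A$, $\langle a\rangle\subseteq G_\alpha$ and $b\in G_\beta$, then $[a,b]^j=[a^j,b]\in G_w$ for all $j$. Hence $[A_\alpha,Y]\le A_w$, and likewise $[A_\beta,X]\le A_w$. The three subgroup lemma and induction give
\[ [A,[X,Y]]\le[A,X,Y][A,Y,X]\le[A_\alpha,Y][A_\beta,X]\le A_w. \qedhere \]
\end{proof}

\section{The main argument}

Here $q$ is arbitrary and $G$ need not be residually finite.

\begin{proposition}\label{core}
Let $G$ be a group with $G_v$ finite. Suppose that $G$ has normal subgroups $A$ and $N$ such that
\begin{enumerate}
\item[(i)] $A$ is abelian and $C_G(A)$ has finite index in $G$;
\item[(ii)] $[N,{}_cG]\le A$ for some $c$;
\item[(iii)] $w(G/N)$ is locally finite.
\end{enumerate}
Then every $v$-value in $G$ has finite order.
\end{proposition}

\begin{proof}
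The hypotheses pass to quotients. After factoring out the largest periodic normal subgroup, we may assume that $G$ has no nontrivial periodic normal subgroup. Every nilpotent normal subgroup, in particular $A$, is then torsion-free. Put $W=w(G)$. We show that $G_v=\{1\}$.

\smallskip
\emph{Step 1: $[A,W]=1$.}
By (i), each $t\in G$ acts on $A\otimes\Q$ with finite order, hence semisimply. So, for $a\in A$ and $s\ge1$,
\begin{equation}\label{ss}
[a,{}_st]=1\quad\text{implies}\quad[a,t]=1.
\end{equation}
Let $a\in A$ with $\langle a\rangle\subseteq G_w$. For every $j$, the element $[a,{}_nt]^{qj}=[(a^j)^q,{}_nt]$ lies in the finite set $G_v$. Hence $[a,{}_nt]=1$, and $[a,t]=1$ by \eqref{ss}. Thus $A_w$ is central in $G$. Lemma~\ref{abelian} gives $[A,W,W]=1$, and \eqref{ss} gives $[A,W]=1$.

\smallskip
\emph{Step 2: $W$ is torsion-free nilpotent.}
By (ii) and Step 1, $W\cap N\le Z_{c+1}(W)$. So by (iii), $H/Z_{c+1}(H)$ is finite for every finitely generated $H\le W$, and then $\gamma_{c+2}(H)$ is finite by Schur--Baer. Therefore $\gamma_{c+2}(W)$ is periodic, hence trivial. So $W$ is nilpotent, and hence torsion-free.

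\smallskip
Embed $W$ in its Mal'cev Lie algebra $\w$, with derived subalgebra $\w'$. Fix $t\in G$, and let $\tau$ be the automorphism of $\w$ induced by conjugation by $t$.

\smallskip
\emph{Step 3: $\tau$ is unipotent.}
Modulo $\w'$, multiplication in $W$ is addition. Let $\lambda\colon\w\to\Q$ be any linear map vanishing on $\w'$. Then
\[ \phi(x)=\lambda([x^q,{}_nt])=q\,\lambda\bigl((\tau-1)^nx\bigr) \]
defines a homomorphism $W\to\Q$. It maps $G_w$ into the finite set $\lambda(G_v)$, so $\phi=0$ by Lemma~\ref{hom}. Hence $(\tau-1)^n=0$ on $\w/\w'$. Each lower central factor of $\w$ is a quotient of a tensor power of $\w/\w'$, so $\tau$ is unipotent on it too. Since $\w$ is nilpotent, $(\tau-1)^s=0$ on $\w$ for some $s$.

\smallskip
\emph{Step 4: conclusion.}
For integers $j\ge0$, the operator $\tau^j=\sum_{i<s}\binom ji(\tau-1)^i$ is a polynomial in $j$. Multiplication and inversion in $W$ are given by Lie polynomials. So for $x\in G_w$ the function
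\[ f(j)=[x^q,{}_nt^j] \]
is a polynomial in $j$ with coefficients in $\w$. Its values lie in the finite set $G_v$, so it is constant. Therefore $[x^q,{}_nt]=f(1)=f(0)=[x^q,{}_n1]=1$.
\end{proof}

\section{Right Engel elements in finite groups}

An element $g\in G$ is \emph{right $n$-Engel} if $[g,{}_nt]=1$ for all $t\in G$. The next lemma supplies hypothesis (ii). Closely related results appear in \cite{CT,STT}. We deduce it from Theorem~Z by the standard linearization method, which goes back to Higman (see \cite[Chapter 3]{N}).

\begin{lemma}\label{engel}
There is a number $c=c(d,n)$ such that all right $n$-Engel elements of a finite $d$-generator group $G$ lie in $Z_c(G)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of these elements. Put $N_0=\langle E\rangle$ and $N_{j+1}=[N_j,G]$, so that $[N_j,\gamma_i(G)]\le N_{j+i}$. By Baer's theorem $N_j=1$ for large $j$. So it suffices to find $c=c(d,n)$ with $N_c=N_{c+1}$.

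Commutation makes $M=\bigoplus_j N_j/N_{j+1}$ a graded right module over the $d$-generator Lie ring $\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$. Let $L$ be the image of this Lie ring in $\operatorname{End}(M)$. Write $\sym(y_1,\dots,y_l)=\sum_{\sigma\in S_l}y_{\sigma(1)}\cdots y_{\sigma(l)}$. We claim that
\begin{equation}\label{nil}
y^n=0\quad\text{and}\quad\sym(y_1,\dots,y_n)=0
\qquad\text{for homogeneous }y,y_i\in L.
\end{equation}

The group $N_j/N_{j+1}$ is generated by the images of the elements $[g,h_1,\dots,h_j]$ with $g\in E$ and $h_i\in G$, so we test \eqref{nil} on these. Fix $g\in E$ and $r\in\{1,n\}$. As $E$ is closed under conjugation,
\begin{equation}\label{law}
[g^{h_1\cdots h_j},{}_n\,t_1\cdots t_r]=1\qquad\text{for all }h_i,t_i\in G.
\end{equation}
We expand this into formal commutators using $a^b=a[a,b]$ and $ba=ab[b,a]$. For a set $I$ of indices, let $h_I$ be the list of the $h_i$, $i\in I$, in increasing order, and define $t_J$ likewise. Then $g^{h_1\cdots h_j}$ is a product of all the $[g,h_I]$. Similarly, if $x=a_1\cdots a_l$, then $x^{t_1\cdots t_r}$ is a product of all the $[a_i,t_J]$. Moving $a_1,\dots,a_l$ to the left and cancelling them expresses $[x,t_1\cdots t_r]$ as a product of the $[a_i,t_J]$ and of further factors $[a_i,t_J,a_{i'},\dots]$, all with $J\ne\emptyset$. After $n$ such steps, the left side of \eqref{law} is a product, in some order, of
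\begin{enumerate}
\item[(a)] one factor $[g,h_I,t_{J_1},\dots,t_{J_n}]$ for each choice of $I$ and of nonempty $J_1,\dots,J_n$;
\item[(b)] commutators with at least two entries $g$ and at least $n$ entries from $t_1,\dots,t_r$.
\end{enumerate}
Take a letter $z\neq g$ and move the factors not containing $z$ to the left, keeping their order. The new factors this creates contain $z$ and are of type (b). Setting $z=1$ shows that the product of the moved factors is always $1$ in $G$, so we may delete them. Doing this for each $z$ in turn leaves an identity in which every factor contains every letter.

Now take $t_i\in\gamma_{e_i}(G)$. Give $t_i$ weight $e_i$ and the other letters weight $1$. A factor of total weight $e$ lies in $N_{e-1}$. If $r=1$, the only factor of least weight is $[g,h_1,\dots,h_j,{}_nt_1]$. If $r=n$, the factors of least weight are the $[g,h_1,\dots,h_j,t_{\sigma(1)},\dots,t_{\sigma(n)}]$ with $\sigma\in S_n$. This proves \eqref{nil}.

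By multilinearity, $\sym$ vanishes on any $n$ elements of $L$, and hence on any $n$ or more. Put $s=2n-1$ and expand Lie products in $\operatorname{End}(M)$. Then $[x,{}_sy]$ is an integer combination of terms $y^ixy^{s-i}$, and $\sum_\sigma[x,y_{\sigma(1)},\dots,y_{\sigma(s)}]$ is an integer combination of terms $\sym(y_I)\,x\,\sym(y_J)$ with $|I|+|J|=s$. Each term has at least $n$ factors on one side of $x$. So by \eqref{nil} the hypotheses of Theorem~Z hold, and $L$ is nilpotent of class at most $b=b(d,n)$.

Thus $L$ is spanned by Lie products $z_1,\dots,z_l$ of the generators, each of degree at most $b$, where $l=d+\dots+d^b$. Reordering factors, as in the Poincar\'e--Birkhoff--Witt theorem, writes any associative product of elements of $L$ as an integer combination of monomials $z_1^{i_1}\cdots z_l^{i_l}$. By \eqref{nil} we need only exponents less than $n$. Such monomials raise degrees in $M$ by less than $c=nlb$. So every product of $c$ elements of degree one is zero, which gives $N_c=N_{c+1}$.
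\end{proof}

\section{Proof of the Theorem}

We obtain the bound from an ultraproduct, a device used for concise words in \cite{FM}. If $G$ is residually finite, any finite subset of $v(G)$ maps injectively into $v(H)$ for some finite quotient $H$ of $G$, and $|H_v|\le|G_v|$. So it suffices to treat finite groups. Suppose, for a contradiction, that there are finite groups $G_1,G_2,\dots$, each with at most $m$ values of $v$, such that $|v(G_i)|\to\infty$.

Replacing $G_i$ by the subgroup generated by one tuple of arguments for each value, we may assume that $G_i$ has $d=m(k+1)$ generators. Put $A_i=v(G_i)$. Conjugation permutes the $v$-values, so $C_i=C_{G_i}(A_i)$ has index at most $m!$. By Schur's theorem $|A_i'|$ is bounded. Factoring out $A_i'$, we may assume that $A_i$ is abelian. As $A_i$ is generated by at most $m$ values, there are $v$-values $a_i\in G_i$ whose orders tend to infinity.

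Let $N_i$ be the subgroup generated by the $w^q$-values in $G_i$. These values are right $n$-Engel modulo $A_i$, so Lemma~\ref{engel} gives $[N_i,{}_cG_i]\le A_i$ with $c$ independent of $i$.

Fix a nonprincipal ultrafilter on the indices. Let $G$ be the ultraproduct of the $G_i$, that is, the Cartesian product $\prod G_i$ modulo the sequences that are trivial for almost all $i$. Let $A$, $C$, $N$ be the images in $G$ of $\prod A_i$, $\prod C_i$, $\prod N_i$. We check the hypotheses of Proposition~\ref{core}.

Among any $m+1$ values of $v$ in $\prod G_i$, some two agree in almost all coordinates. So $|G_v|\le m$. For the same reason $|G:C|\le m!$. Since $A$ is abelian and centralized by $C$, (i) holds. Condition (ii) holds because it holds in each coordinate. Finally, $G/N$ is a quotient of $\prod(G_i/N_i)$, which is residually finite and satisfies the law $w^q=1$. So (iii) holds, trivially if $q=1$ and by Theorem~S otherwise.

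By Proposition~\ref{core}, every $v$-value in $G$ has finite order. But the image of $(a_i)$ is a $v$-value of infinite order. This contradiction proves the Theorem. \qed

\begin{remark}
The restriction on $q$ was used only to apply Theorem~S. The same proof therefore gives bounded conciseness of $[w^q,{}_ny]$ in residually finite groups for every pair $w,q$ for which the conclusion of Theorem~S holds.
\end{remark}

\end{document}
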